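\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\oP}{o_{\PP}}
\newcommand{\OP}{O_{\PP}}
\newcommand{\rid}{\rho_{\mathrm{id}}}
\newcommand{\fid}{f_{\mathrm{id}}}
\allowdisplaybreaks

\title{On the Bose--Einstein phase transition in the interacting Kac--Luttinger model at positive temperature}
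\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider bosons among Poissonian hard obstacles in dimension $d\ge2$, in the canonical ensemble at fixed density and positive temperature. They interact through a repulsive, positive-definite pair potential $v_N$ whose range neither shrinks to zero nor approaches the size of the box. We prove that the condensation transition found by Kac and Luttinger for the ideal gas survives if and only if $v_N(0)\to0$, at whatever rate. This includes van der Waals interactions with an energy of order one per particle. The critical density and the condensate density are those of the ideal gas. The condensate moves to an energy that depends logarithmically on $v_N(0)$, which we compute together with the resulting change of the free energy. For weak mean-field interactions we show that the condensate occupies a single state, which proves the Kac--Luttinger conjecture for an interacting gas.
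\end{abstract}

\section{Introduction}

If an ideal Bose gas has few one-particle states of low energy, its excited states can hold only a bounded density of particles at a given temperature. The surplus forms a condensate. This phase transition is known as Bose--Einstein condensation (BEC), and proofs that it withstands repulsive pair interactions are fairly recent. For a trapped gas in the Gross--Pitaevskii limit this was shown in \cite{DSY}, and the preprint \cite{OAI} treats dilute hard spheres at low temperature in the thermodynamic limit. Neither work involves disorder.

Kac and Luttinger \cite{KL1,KL2} placed an ideal Bose gas among randomly distributed hard balls. A state of low energy then needs a large region without obstacles, called a clearing, and clearings are exponentially rare. As a result the critical density $\rho_c$ is finite in every dimension \cite{LPZ}, even in $d=2$, where the gas without obstacles does not condense at positive temperature. Kac and Luttinger conjectured that above $\rho_c$ the whole surplus occupies the lowest eigenfunction (type-I BEC). Sznitman \cite{Szn23} proved this by combining a new bound on the spectral gap with a criterion from \cite{KPS}.

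The condensate of this model is strongly localized, so it is not clear that the transition tolerates any repulsion. The positive results for pair interactions that we know of concern zero temperature. Boccato, Kerner and Pechmann \cite{BKP} proved complete condensation of the ground state for weak mean-field interactions. Together with Spitzer, they recently obtained generalized condensation and a change from type I to type III, again in the ground state \cite{BKPS}. One-dimensional models are treated in \cite{SYZ,KPS19}. At positive temperature, condensation is known if the interaction is a function of the total particle number \cite{JPZ}, which in the canonical ensemble is merely a constant. For pair interactions there is a negative result: if the complement of the obstacles does not percolate, sufficiently strong repulsion rules out the macroscopic occupation of localized states \cite{KP}. To our knowledge it has remained open whether a gas with pair interactions undergoes the Kac--Luttinger transition at all.

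In this paper we answer that question for all temperatures, densities and obstacle intensities. Within the class of potentials $v_N$ introduced in Section~\ref{sec:model}, generalized condensation occurs above $\rho_c$, with the density $\rho-\rho_c$ of the ideal gas, exactly when $v_N(0)\to0$. The total strength $\|v_N\|_1$ need not be small. If $v_N(0)\geq1/N$, the condensate is concentrated at the one-particle energy
\[
\eps_N=\lambda_d\Big(\frac{\nu\omega_d}{\ln(1/v_N(0))}\Big)^{2/d},
\]
where $\nu$ is the intensity of the obstacles, and $\omega_d$ and $\lambda_d$ are the volume and the lowest Dirichlet eigenvalue of the unit ball. The free energy density exceeds its mean-field value by $(\rho-\rho_c)\eps_N$ to leading order. This also gives the weak-coupling asymptotics for potentials that do not depend on $N$. Finally, for the interactions considered in \cite{BKP}, we prove type-I BEC with condensate fraction $1-\rho_c/\rho$.

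Our starting point is the idea of \cite{BKP}. Positive definiteness of $v_N$ bounds the Hamiltonian from below by a sum of one-particle Hartree operators, with an error $v_N(0)/2$ per particle, and this error is then compared with a small energy scale of the random medium. We carry out this comparison for free energies. The relevant scale is $\eps_N$ for generalized condensation and Sznitman's gap for condensation into one state. The passage from free energies to occupation numbers through the bosonic relative entropy is in the spirit of \cite{DSY}. Coherently shifted thermal trial states appear, for example, in \cite{BDS}, and the van der Waals limit of quantum gases goes back to \cite{Lieb}. A logarithmic dependence on the coupling is predicted by the physical picture of a gas fragmented into rare wells \cite{Lugan,FNP}, and is known for mean-field ground states in one dimension \cite{BW}.

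Section~\ref{sec:model} describes the model and lists the results we quote. In Section~\ref{sec:bounds} we derive the free energy bounds and study a Hartree-type functional. The main theorems are stated and proved in Section~\ref{sec:bec}.

\section{The model}\label{sec:model}

\subsection{The random medium and the ideal gas}

We fix a dimension $d\ge2$, a density $\rho>0$ and an inverse temperature $\beta>0$. Let $\Lambda=\Lambda_N$ be the open cube of side length $L=(N/\rho)^{1/d}$ centered at the origin. The obstacles are closed balls of radius $r>0$ around the points of a Poisson process of intensity $\nu>0$ on $\R^d$. Removing them from $\Lambda$ leaves the vacancy set $\Lambda^\omega$. The probability that it is empty tends to zero, and we disregard this event. We denote by $h$ the Dirichlet Laplacian $-\Delta$ on $\Lambda^\omega$, by $0<e_1\le e_2\le\dots$ its eigenvalues, and by $\phi_j$ corresponding real orthonormal eigenfunctions.

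Let $k_t(x,y)$ be the Dirichlet heat kernel of the complement of the obstacles in all of $\R^d$, extended by zero, and put
\[
\pi_t(x)=\int k_t(x,y)\ud y,\qquad \Pi(t)=\E\,\pi_t(0),\qquad K(t)=\E\,k_t(0,0).
\]
The function $K$ is the Laplace transform of the density of states. We use three known results. The first is the theorem of Donsker and Varadhan \cite{DV}:
\begin{equation}\label{eq:DV}
-\ln\Pi(t)=(1+o(1))\min_{R>0}\big(\nu\omega_dR^d+\lambda_d\,tR^{-2}\big)\qquad(t\to\infty).
\end{equation}
The other two are due to Sznitman, see \cite[Chapter~4, Theorem~4.6]{Szn98} and \cite[Theorem~6.1]{Szn23}. With $\theta_N=(\ln N)^{-1-2/d}$,
\begin{gather}
(\ln N)^{2/d}e_1\to\lambda_d(\nu\omega_d)^{2/d}\quad\text{almost surely},\label{eq:e1}\\
\lim_{\sigma\to0}\ \liminf_{N\to\infty}\ \PP(e_2-e_1\ge\sigma\theta_N)=1 .\label{eq:gap}
\end{gather}

Since $k_t(x,x)=\int k_{t/2}(x,y)^2\ud y\le(2\pi t)^{-d/2}\pi_{t/2}(x)$, it follows from \eqref{eq:DV} that $K(t)$ decays faster than any power of $t$. For $\mu\le0$, the pressure and the density of the ideal gas are
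\[
p(\mu)=\frac1\beta\sum_{m\ge1}\frac{\e^{m\beta\mu}}{m}K(m\beta),\qquad
\rid(\mu)=\sum_{m\ge1}\e^{m\beta\mu}K(m\beta).
\]
Both are Lipschitz continuous and strictly increasing on $(-\infty,0]$. The critical density is $\rho_c=\rid(0)<\infty$. From now on $\mu$ denotes the solution of $\rid(\mu)=\min\{\rho,\rho_c\}$, and
\[
\rho_0=(\rho-\rho_c)_+,\qquad \fid=\mu\rho-p(\mu)=\mu\rid(\mu)-p(\mu).
\]

\subsection{The many-particle Hamiltonian and its Gibbs state}

The Hamiltonian acts on the symmetric subspace of $L^2((\Lambda^\omega)^N)$ and is given by
\[
H_N=\sum_{j=1}^Nh_j+U,\qquad U=\sum_{i<j}v_N(x_i-x_j).
\]
Throughout the paper we assume the following.
\begin{enumerate}[({A}1)]
\item The potential $v_N$ is continuous, even, nonnegative and positive definite, and we have $\sup_N(\|v_N\|_1+v_N(0))<\infty$.
\item We have $\int v_N(x)\min\{1,|x|/L\}\ud x=o((\ln N)^{-2})$.
\end{enumerate}
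Where it is stated explicitly, we also assume:
\begin{enumerate}[({A}1)]\setcounter{enumi}{2}
\item There is an $r_0>0$ such that $v_N(x)\ge v_N(0)/2$ for all $|x|\le r_0$ and all $N$.
\end{enumerate}

\begin{remark}\label{rem:example}
Let $w\ne0$ be continuous, even, nonnegative and positive definite, with $\int(1+|x|)w<\infty$. Then (A1)--(A3) hold for
\[
v_N(x)=a_NR_N^{-d}\,w(x/R_N),\qquad 0\le a_N\le1,\qquad 1\le R_N=o(L(\ln N)^{-2}).
\]
This family contains fixed potentials, weakly coupled potentials ($a_N\to0$) and van der Waals potentials ($a_N=1$, $R_N\to\infty$). Note also that (A2) is automatic if $\|v_N\|_1=o((\ln N)^{-2})$.
\end{remark}

Let $F_N=-\beta^{-1}\ln\Tr\e^{-\beta H_N}$ be the free energy and $\Gamma$ the Gibbs state. We write $\langle\cdot\rangle$ for its expectation, $S(\Gamma)$ for its entropy, and $\gamma$ for its one-particle density matrix, normalized by $\Tr\gamma=N$. The occupation numbers are $n_j=\langle\phi_j,\gamma\phi_j\rangle$, and $n_1^*\ge n_2^*\ge\dots$ are the eigenvalues of $\gamma$.

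\begin{defn}
The gas has the \emph{generalized condensate density} $\varrho$ if, for every $\zeta>0$,
\[
\lim_{E\downarrow0}\ \limsup_{N\to\infty}\ \PP\Big(\Big|\frac1{|\Lambda|}\sum_{e_j\le E}n_j-\varrho\Big|>\zeta\Big)=0 .
\]
\end{defn}

\begin{defn}
Let $I(E)=\nu\omega_d(\lambda_d/E)^{d/2}$ and $g_N=\max\{v_N(0),1/N\}$. If $g_N<1$, we define $\eps_N$ by $I(\eps_N)=\ln(1/g_N)$, that is,
\begin{equation}\label{eq:eps}
\eps_N=\lambda_d\Big(\frac{\nu\omega_d}{\ln(1/g_N)}\Big)^{2/d}.
\end{equation}
\end{defn}

Observe that $\eps_N\ge c(\ln N)^{-2/d}\ge c/\ln N$ and $L^{-1}\le Cg_N^{1/d}$. If $v_N(0)\to0$, then $\eps_N\to0$, and every positive power of $g_N$ is eventually smaller than every power of $\eps_N$.

\begin{remark}
We often omit the index $N$. Constants $c,C>0$ may change from line to line. They depend neither on $N$ nor on the obstacles. An event holds \emph{with high probability} if its probability tends to one. We write $X_N=\oP(a_N)$ if $X_N/a_N\to0$ in probability and $X_N=\OP(a_N)$ if $X_N/a_N$ is tight. The notation $X_N\le\oP(a_N)$ refers to the positive part of $X_N$.
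\end{remark}

\section{Free energy bounds and a Hartree-type functional}\label{sec:bounds}

For $y>0$ and $n\ge0$ we set
\[
b(y)=\frac1{\e^y-1},\qquad \Phi(y)=-\ln(1-\e^{-y}),\qquad s(n)=(1+n)\ln(1+n)-n\ln n .
\]
Then $\Phi'=-b$, and $\Phi''(y)=\sum_{m\geq1} m\e^{-my}$ is decreasing. For real $f$ we put
\[
D(f)=\frac12\iint v_N(x-y)f(x)f(y)\ud x\ud y .
\]
By (A1), $D^{1/2}$ is a seminorm, $D(f)\le\frac12\|v_N\|_1\|f\|_2^2$, and $0\le v_N\le v_N(0)$.

We begin with three standard inequalities. The first goes back to Onsager \cite{Ons}, see also \cite[Lemma~3.3]{Lewin}, and is the one on which \cite{BKP} rests.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item For every real $\xi\in L^1(\R^d)$,
\[
U\ge\sum_{j=1}^N(v_N*\xi)(x_j)-D(\xi)-\tfrac12Nv_N(0).
\]
\item Let $W\ge0$ be a bounded function, and let $\tilde e_1\le\tilde e_2\le\dots$ and $\tilde\phi_j$ be the eigenvalues and eigenfunctions of $h+W$. Let either $m_j=\langle\tilde\phi_j,\gamma\tilde\phi_j\rangle$ for all $j$, or $m_j=n_j^*$ for all $j$. Then
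\[
\Tr(h+W)\gamma-\beta^{-1}S(\Gamma)\ge\sum_j\big(\tilde e_jm_j-\beta^{-1}s(m_j)\big).
\]
\item The function $B_y(n)=yn-s(n)+\Phi(y)$ is nonnegative and vanishes at $n=b(y)$. Moreover,
\begin{align}
B_y(n)&\ge\tau|n-b(y)|-\tfrac12\tau^2\Phi''(y/2)&&(0\le\tau\le y/2),\label{eq:coerc}\\
s(n)&\le\delta n+\ln(1+1/\delta)&&(\delta>0).\label{eq:slin}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), expand $D(\sum_j\delta_{x_j}-\xi)\ge0$.

For (ii), regard $\Gamma$ as a state on Fock space. Entropy is subadditive over the modes of any orthonormal basis, and a single mode with mean occupation $n$ has entropy at most $s(n)$. Hence $S(\Gamma)\le\sum_js(m_j)$ for both choices of $m_j$. Also $\Tr(h+W)\gamma\ge\sum_j\tilde e_jm_j$, with equality in the first case and by the min-max principle in the second.

For (iii), the convex function $n\mapsto yn-s(n)$ takes its minimum $-\Phi(y)$ at $n=b(y)$. Applying this with $y-t$ in place of $y$, where $|t|\le y/2$, and using Taylor's formula, we get
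\[
B_y(n)\ge tn+\Phi(y)-\Phi(y-t)\ge t(n-b(y))-\tfrac12t^2\Phi''(y/2).
\]
This gives \eqref{eq:coerc}. Finally, \eqref{eq:slin} follows from $B_\delta(n)\ge0$ and $\Phi(\delta)\le\ln(1+1/\delta)$.
\end{proof}

We next need the thermodynamic limit of the ideal gas with a rate, as well as the fact that its density is homogeneous when tested against $v_N$.

\begin{lemma}\label{lem:ideal}
For $\mu'\le0$ let $\varrho_{\mu'}$ be the density of the operator $b(\beta(h-\mu'))$. Uniformly in $\mu'\le0$,
\begin{gather}
\E\Big|\sum_j\Phi(\beta(e_j-\mu'))-\beta p(\mu')|\Lambda|\Big|+\E\Big|\sum_jb(\beta(e_j-\mu'))-\rid(\mu')|\Lambda|\Big|\le CNL^{-1/2},\label{eq:id1}\\
\E\,D\big(\varrho_{\mu'}-\rid(\mu')\one_\Lambda\big)\le CN\big(v_N(0)+L^{-1}\big)^{1/2}.\label{eq:id2}
\end{gather}
Furthermore, for every $a>0$ and all $0<E\le1$,
\begin{equation}\label{eq:id3}
\E\sum_j\Phi''(ae_j)\le C_aN,\qquad \E\,\#\{j:e_j\le E\}\le C_aE^aN,\qquad \E\sum_{e_j\le E}b(\beta e_j)\le CEN .
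\end{equation}
\end{lemma}

\begin{proof}
Write $k^\Lambda_t(x)=\e^{-th}(x,x)$ and $\bar k_t(x)=k_t(x,x)$, so that $0\le k_t^\Lambda\le\bar k_t\le(4\pi t)^{-d/2}$. In particular $\E\Tr\e^{-th}\le|\Lambda|K(t)$. The series for $\Phi''$ now gives the first bound in \eqref{eq:id3}. The second follows from $\#\{j:e_j\le E\}\le\e\Tr\e^{-h/E}$. The third follows from the first, because $b(\beta x)\le Cx\,\Phi''(\beta x)$ for $0<x\le1$.

Now let $t\ge\beta$. The quantity $(4\pi t)^{d/2}\bar k_t(x)$ is the probability that a Brownian bridge of duration $t$ from $x$ to $x$ avoids the obstacles. For $k^\Lambda_t$ the bridge must in addition stay in $\Lambda$. Let $X$ be the maximal displacement of the bridge, whose law is that of $\sqrt t$ times a fixed variable with all moments finite. Then
\[
\int_\Lambda(\bar k_t-k_t^\Lambda)\le Ct^{-d/2}L^{d-1}\,\mathrm E X\le CL^{d-1}.
\]
Given two bridges based at $x$ and $y$, with maximal displacements $X$ and $X'$, the two avoidance events are independent unless $|x-y|\le2r+X+X'$. Therefore
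\[
\int|\operatorname{Cov}(\bar k_t(x),\bar k_t(y))|\ud y\le Ct^{-d}\,\mathrm E(2r+X+X')^d\le C .
\]
For $f_t=k_t^\Lambda-K(t)\one_\Lambda$ these two estimates give $\E|\int f_t|\le CN/L$ and $\E D(f_t)\le CN(v_N(0)+L^{-1})$. On the other hand, $\E|\int f_t|\le CNK(t)$ and $\E D(f_t)\le C\,\E\|f_t\|_2^2\le CNK(t)$. Taking geometric means, we obtain
\[
\E\Big|\int f_t\Big|\le CNL^{-1/2}K(t)^{1/2},\qquad
\big(\E D(f_t)\big)^{1/2}\le CN^{1/2}\big(v_N(0)+L^{-1}\big)^{1/4}K(t)^{1/4}.
\]
Both right-hand sides are summable over $t=m\beta$, $m\ge1$. Expanding $b$ and $\Phi$ in powers of $\e^{-y}$ and applying the triangle inequality proves \eqref{eq:id1} and \eqref{eq:id2}.
\end{proof}

The following lemma provides a trial condensate. It is spread over all clearings of a given radius, and its mean density is constant away from the boundary of $\Lambda$.

\begin{lemma}\label{lem:clearings}
Let $\psi_0$ be smooth, real, normalized in $L^2$ and compactly supported in the open unit ball. Let $1\le R\le L/4$ and $q=\exp(-\nu\omega_d(R+r)^d)$. There is a random function $0\le\chi\le1/q$ with $\sqrt\chi\in H_0^1(\Lambda^\omega)$ and $\|\nabla\sqrt\chi\|_2^2\le R^{-2}\|\nabla\psi_0\|_2^2\int\chi$ such that
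\[
\E\Big(\frac1{|\Lambda|}\int\chi-1\Big)^2\le C\Big(\frac{R^2}{L^2}+\frac{R^d}{qN}\Big),\qquad
\E D(\chi-\one_\Lambda)\le CN\Big(\frac RL+\frac{v_N(0)R^d}{q}\Big).
\]
\end{lemma}

\begin{proof}
Let $\psi=R^{-d/2}\psi_0(\cdot/R)$, and let $\Lambda'$ be the set of points of $\Lambda$ at distance at least $R$ from its boundary. Put $X_z=1$ if no Poisson point lies at distance less than $R+r$ from $z$, and $X_z=0$ otherwise, so that $\E X_z=q$. Define
\[
\chi(x)=\frac1q\int_{\Lambda'}X_z\,\psi(x-z)^2\ud z .
\]
This function is smooth and compactly supported in $\Lambda^\omega$. By the Cauchy--Schwarz inequality, $|\nabla\sqrt\chi(x)|^2\le q^{-1}\int_{\Lambda'}X_z|\nabla\psi(x-z)|^2\ud z$, which gives the bound on the gradient.

The mean $\E\chi$ takes values in $[0,1]$ and equals $\one_\Lambda$ outside a set of volume at most $CRL^{d-1}$. The covariance of $X_z$ and $X_{z'}$ is at most $q$ in modulus and vanishes for $|z-z'|\ge2(R+r)$. Hence $\operatorname{Var}\int\chi\le CNR^d/q$ and $\E D(\chi-\E\chi)\le Cv_N(0)NR^d/q$. The claims follow.
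\end{proof}

Let $F^0(M)$ be the free energy of $M$ noninteracting bosons in $\Lambda^\omega$. Its partition function is bounded by $z^{-M}$ times the grand canonical one at fugacity $z$. Since $\Tr\e^{-th}\le|\Lambda|(4\pi t)^{-d/2}$, this gives
\begin{equation}\label{eq:F0}
F^0(M)\ge-\beta^{-1}\big(M\ln(1/z)+CzN\big)\qquad(0<z\le1/2).
\end{equation}

Under (A3) we partition $\R^d$ into cubes of side length $r_0/\sqrt d$, which we call \emph{cells}. The next two lemmas show that few cells cannot hold many particles, and that the states of low energy live on few cells.

\begin{lemma}\label{lem:apriori}
There is a constant $C_0$ such that, with high probability, $F_N\le C_0N$ and $\langle U\rangle\le C_0N$. If (A3) holds and $v_N(0)>0$, then on this event the number $N_A$ of particles in any union $A$ of $M$ cells satisfies
\begin{equation}\label{eq:NA}
\langle N_A\rangle\le C\big(MN/v_N(0)\big)^{1/2}.
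\end{equation}
\end{lemma}

\begin{proof}
Take $\chi$ from Lemma~\ref{lem:clearings} with $R=1$. With high probability $\int\chi\ge|\Lambda|/2$. Then $\varphi=(\chi/\int\chi)^{1/2}$ satisfies $\|\nabla\varphi\|_2\le C$ and $\varphi^2\le C/N$, so the product state $\varphi^{\otimes N}$ has energy at most $CN$. Thus $F_N\le CN$. By the Gibbs variational principle and \eqref{eq:F0},
\[
F_N\ge F^0(N)+\langle U\rangle\ge\langle U\rangle-CN .
\]
Finally, (A3) gives $U\ge\frac14v_N(0)\sum_QN_Q(N_Q-1)\ge\frac14v_N(0)(N_A^2/M-N)$, where the sum is over the cells in $A$. This implies \eqref{eq:NA}.
\end{proof}

\begin{lemma}\label{lem:low}
For small $E>0$ and $0<\delta<1$ there is a random union $A$ of $M$ cells such that
\[
\one(h\le E)\le2\,\one_A+2\delta,\qquad \E M\le C\delta^{-1}N\exp\big(-(1-o(1))I(E)\big).
\]
Here $o(1)$ refers to $E\to0$ and is uniform in $N$ and $\delta$.
\end{lemma}

\begin{proof}
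Let $t=dI(E)/(2E)$. The minimum in \eqref{eq:DV} is then attained at $R=(\lambda_d/E)^{1/2}$ and equals $I(E)+tE$. Since $tE=dI(E)/2$, it follows that
\[
\e^{tE}\Pi(t-1)=\exp\big(-(1+o(1))I(E)\big).
\]
Let $A$ be the union of those cells $Q$ meeting $\Lambda$ for which $\sup_Q\pi_t>\delta\e^{-tE}$. We have $\pi_t\le\e^{\Delta}\pi_{t-1}$, where $\e^\Delta$ is the free heat operator at time one. Taking the supremum of the Gaussian kernel over $Q$, we obtain $\E\sup_Q\pi_t\le C\,\Pi(t-1)$. Markov's inequality now gives the bound on $\E M$.

The operator $\one_{A^c}\e^{-th}\one_{A^c}$ has a symmetric, nonnegative kernel whose row integrals are at most $\delta\e^{-tE}$. By Schur's test its norm obeys the same bound. For $P=\one(h\le E)\le\e^{tE}\e^{-th}$ this yields $\one_{A^c}P\one_{A^c}\le\delta$. It remains to use $P\le2\,\one_AP\one_A+2\,\one_{A^c}P\one_{A^c}$.
\end{proof}

Both of our upper bounds on $F_N$ come from the next proposition. It combines a thermal cloud with a condensate and does not require the two to be orthogonal.

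\begin{prop}\label{prop:trial}
Let $N$ be large, $(\ln N)^{-3}\le\delta\le1/2$, and suppose that $F_N\le C_0N$. Let $\gamma_0\ge0$ be an operator on $L^2(\Lambda^\omega)$ with $\Tr h\gamma_0<\infty$ and density $\varrho_0$, and let $\varphi\in H_0^1(\Lambda^\omega)$. Assume that
\[
\|\gamma_0\|+\|\varrho_0\|_\infty\le C/\delta,\qquad (1+\delta)N\le\Tr\gamma_0+\|\varphi\|_2^2\le(1+3\delta)N .
\]
Then
\begin{multline*}
F_N\le\Tr\big(h\gamma_0-\beta^{-1}s(\gamma_0)\big)+\|\nabla\varphi\|_2^2+D(\varrho_0+|\varphi|^2)\\
+C'N\big(\delta\ln(1/\delta)+\delta^{-1}\min\{v_N(0),\|v_N\|_1\}\big).
\end{multline*}
\end{prop}

\begin{proof}
On Fock space, take the gauge-invariant quasi-free state with one-particle density matrix $\gamma_0$, and conjugate it with the Weyl operator that shifts the field by $\varphi$. The resulting state $\Gamma'$ has entropy $\Tr s(\gamma_0)$ and kinetic energy $\Tr h\gamma_0+\|\nabla\varphi\|_2^2$. By Wick's theorem its interaction energy is
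\[
D(\varrho_0+|\varphi|^2)+\iint v_N(x-y)\Big(\tfrac12|\gamma_0(x,y)|^2+\operatorname{Re}\overline{\varphi(x)}\gamma_0(x,y)\varphi(y)\Big)\ud x\ud y .
\]
By Bochner's theorem, $v_N$ is the Fourier transform of a positive measure of mass $v_N(0)$. The double integral is therefore at most $v_N(0)\|\gamma_0\|(\Tr\gamma_0+\|\varphi\|_2^2)$. Since $|\gamma_0(x,y)|^2\le\varrho_0(x)\varrho_0(y)$, it is also at most $\|v_N\|_1\|\varrho_0\|_\infty(\Tr\gamma_0+\|\varphi\|_2^2)$.

It remains to return to the canonical ensemble. Let $w_M$ be the probability that $\Gamma'$ contains $M$ particles. This distribution has mean $N'=\Tr\gamma_0+\|\varphi\|_2^2$ and variance
\[
\Tr\gamma_0(1+\gamma_0)+\langle\varphi,(1+2\gamma_0)\varphi\rangle\le CN/\delta .
\]
Consequently,
\begin{equation}\label{eq:w}
\sum_{M<N}w_M\le\frac{C}{N\delta^3}\le C\delta,\qquad \sum_Mw_M(M-N)_+\le C\delta N .
\end{equation}
Let $F(M)$ be the free energy of $M$ bosons in $\Lambda^\omega$ with the same potential $v_N$. Removing the parts of $\Gamma'$ that are off-diagonal in the particle number preserves the energy and does not lower the entropy. The entropy of $(w_M)$ is at most $s(N')\le C\ln N$. By the Gibbs variational principle in each sector, the free energy of $\Gamma'$ is thus at least
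\[
\sum_Mw_MF(M)-C\ln N .
\]

If $M\ge N$, we drop all interactions that involve the last $M-N$ particles, and we require symmetry only among the first $N$ and among the last $M-N$ particles. By the min-max principle and \eqref{eq:F0} with $z=\delta$,
\[
F(M)\ge F_N+F^0(M-N)\ge F_N-C(M-N)\ln(1/\delta)-C\delta N .
\]
If $M<N$, then $F(M)\ge F^0(M)\ge-CN\ge F_N-(C+C_0)N$. With \eqref{eq:w} we arrive at $\sum_Mw_MF(M)\ge F_N-CN\delta\ln(1/\delta)$, which completes the proof.
\end{proof}

We can now bound the free energy from both sides. The lower bound keeps track of the occupation numbers, and will be the source of all our information about generalized condensation.

\begin{prop}\label{prop:main}
Suppose that $v_N(0)\to0$. Let either $m_j=n_j$ for all $j$, or $m_j=n_j^*$ for all $j$, and put
\begin{gather*}
b_j=b(\beta(e_j-\mu)),\qquad J=\{j:e_j\le4\eps_N\},\qquad Y=\sum_{j\notin J}|m_j-b_j|,\\
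\Delta_N=F_N-|\Lambda|\big(\fid+\tfrac12\rho^2\|v_N\|_1\big).
\end{gather*}
Then
\begin{gather}
\sum_{j\in J}e_jm_j+2\eps_NY-\oP(\eps_NN)\le\Delta_N\le\rho_0\eps_N|\Lambda|+\oP(\eps_NN),\label{eq:main1}\\
\Big|\sum_{j\in J}m_j-\rho_0|\Lambda|\Big|\le Y+\oP(N),\qquad \sum_{j\in J}b_j=\oP(N).\label{eq:main2}
\end{gather}
\end{prop}

\begin{proof}
Set $\delta=\eps^2$, which is at least $(\ln N)^{-3}$ for large $N$.

\emph{Upper bound.} Fix $\eta>0$. In Lemma~\ref{lem:clearings} choose $\psi_0$ with $\|\nabla\psi_0\|_2^2\le(1+\eta)\lambda_d$, and choose $R^2=\lambda_d/((1+\eta)\eps)$. Then
\[
\ln(1/q)=(1+o(1))(1+\eta)^{-d/2}\ln(1/g),
\]
so that $gR^d/q+R/L\le g^{c}$ for some $c=c(\eta)>0$ and large $N$. We take
\[
\gamma_0=b(\beta(h-\mu+\delta)),\qquad \varphi=\sqrt{a\chi},\qquad a=(1+2\delta)\rho-\rid(\mu-\delta).
\]
Here $a>0$ and $a=\rho_0+O(\delta)$. The geometric series for $b$ shows that $\|\gamma_0\|+\|\varrho_0\|_\infty\le C/\delta$. Recall that $v_N(0)\le g$ and $1/N\le g$. By Lemmas~\ref{lem:ideal} and~\ref{lem:clearings} there is a $c'>0$ such that, with high probability,
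\[
\big|\Tr\gamma_0+\|\varphi\|_2^2-(1+2\delta)N\big|+D\big(\varrho_0+\varphi^2-(1+2\delta)\rho\one_\Lambda\big)\le g^{c'}N .
\]
In particular Proposition~\ref{prop:trial} applies, and its error term is $o(\eps N)$. The triangle inequality for $D^{1/2}$ gives
\[
D(\varrho_0+\varphi^2)\le\tfrac12\rho^2\|v_N\|_1|\Lambda|+C\delta N .
\]
By Lemma~\ref{lem:clearings}, $\|\nabla\varphi\|_2^2\le(1+\eta)^2\rho_0\eps|\Lambda|+\oP(\eps N)$. By Lemma~\ref{lem:basic}(iii) and \eqref{eq:id1},
\[
\Tr\big(h\gamma_0-\beta^{-1}s(\gamma_0)\big)=(\mu-\delta)\Tr\gamma_0-\beta^{-1}\sum_j\Phi(\beta(e_j-\mu+\delta))=\fid|\Lambda|+\OP(\delta N).
\]
Since $\eta$ is arbitrary, the upper bound in \eqref{eq:main1} follows.

\emph{Lower bound.} By (A2) we can choose $\alpha_N>0$ with $\alpha_N=o(1/\ln N)$ and
\[
\int v_N(x)\min\{1,|x|/L\}\ud x\le\alpha_N^2 .
\]
We apply Lemma~\ref{lem:basic}(i) with $\xi$ equal to $\rho$ on the enlarged cube $(1+2\alpha_N)\Lambda$ and zero elsewhere. On $\Lambda$ we have
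\[
v_N*\xi\ge\rho\int_{|x|<\alpha_NL}v_N\ge\rho(\|v_N\|_1-\alpha_N),
\]
while $D(\xi)\le\frac12\rho^2\|v_N\|_1(1+2\alpha_N)^d|\Lambda|$. Hence $U\ge\frac12\rho^2\|v_N\|_1|\Lambda|-o(\eps N)$. We insert this into $F_N=\Tr h\gamma-\beta^{-1}S(\Gamma)+\langle U\rangle$ and use Lemma~\ref{lem:basic}(ii) with $W=0$, together with \eqref{eq:id1}. With $y_j=\beta(e_j-\mu)$ the result is
\[
\Delta_N\ge\beta^{-1}\sum_jB_{y_j}(m_j)-\oP(\eps N).
\]

For $j\in J$ we use $B_{y_j}(m_j)\ge\beta e_jm_j-s(m_j)$. By \eqref{eq:slin} and \eqref{eq:id3},
\[
\sum_{j\in J}s(m_j)\le\delta N+|J|\ln(1+1/\delta)=\oP(\eps N).
\]
For $j\notin J$ we have $y_j>4\beta\eps$, so \eqref{eq:coerc} applies with $\tau=2\beta\eps$ and gives
\[
\beta^{-1}\sum_{j\notin J}B_{y_j}(m_j)\ge2\eps Y-2\beta\eps^2\sum_j\Phi''(\beta e_j/2)=2\eps Y-\OP(\eps^2N).
\]
This proves \eqref{eq:main1}.

Finally, $\sum_{j\in J}b_j=\OP(\eps N)$ by \eqref{eq:id3}. Hence $\sum_{j\notin J}b_j=(\rho-\rho_0)|\Lambda|+\oP(N)$ by \eqref{eq:id1}. Since $\sum_jm_j=N$, we obtain \eqref{eq:main2}.
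\end{proof}

To describe a condensate in a single state we need a Hartree-type functional. Only the condensed particles contribute to its nonlinear term.

\begin{defn}
For $\rho>\rho_c$ let $N_0=\rho_0|\Lambda|$ and
\[
\mathcal E[u]=\|\nabla u\|_2^2+N_0D(|u|^2),\qquad u\in H_0^1(\Lambda^\omega),\quad\|u\|_2=1 .
\]
Let $u_N\ge0$ be a minimizer. We put $\xi_N=N_0u_N^2$ and $\tilde h=h+v_N*\xi_N$, and we denote the eigenvalues of $\tilde h$ by $\tilde e_1\le\tilde e_2\le\dots$.
\end{defn}

A minimizer exists because $H_0^1(\Lambda^\omega)$ is compactly embedded in $L^2$ and $v_N$ is bounded. The next proposition adapts the gap estimate of \cite{BKP} to this functional.

\begin{prop}\label{prop:hartree}
The function $u_N$ is a ground state of $\tilde h$. There is a constant $C_1$ with the following property. If $0<\kappa\le1$ and $\|v_N\|_1\le\kappa N^{-1}(\ln N)^{-2/d}$ for large $N$, then with high probability
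\[
0\le v_N*\xi_N\le C_1\kappa\theta_N,\qquad\text{and hence}\qquad e_j\le\tilde e_j\le e_j+C_1\kappa\theta_N\quad\text{for all }j .
\]
\end{prop}

\begin{proof}
For normalized $f\in H_0^1(\Lambda^\omega)$ and $0<t<1$ let $u^{(t)}=((1-t)u_N^2+t|f|^2)^{1/2}$. The convexity inequality for gradients \cite[Theorem~7.8]{LL} gives
\[
0\le\mathcal E[u^{(t)}]-\mathcal E[u_N]\le t\big(\langle f,\tilde hf\rangle-\langle u_N,\tilde hu_N\rangle\big)+O(t^2).
\]
Letting $t\to0$ proves the first claim.

Suppose that $(h+W)f=Ef$ with $W\ge0$ and $\|f\|_2=1$. Then $|f|\le\e^{tE}\e^{t\Delta}|f|$, and the choice $t=1/E$ gives $\|f\|_\infty^2\le CE^{d/2}$. We apply this first to $\phi_1$. By \eqref{eq:e1}, with high probability,
\[
\tilde e_1\le e_1+N_0\|v_N\|_1\|\phi_1\|_\infty^2\le C(\ln N)^{-2/d}.
\]
Applying it next to $u_N$, we find $v_N*\xi_N\le N_0\|v_N\|_1\|u_N\|_\infty^2\le C_1\kappa\theta_N$.
\end{proof}

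\section{Proof of Bose--Einstein condensation}\label{sec:bec}

We now turn the estimates of Section~\ref{sec:bounds} into statements about the Gibbs state. We first identify the two phases. As before, $b_j=b(\beta(e_j-\mu))$.

\begin{theorem}[Normal phase]\label{thm:normal}
Let $\rho\le\rho_c$ and $v_N(0)\to0$. Then
\[
\sum_j|n_j-b_j|=\oP(N),\qquad n_1^*=\oP(N),\qquad \frac{F_N}{|\Lambda|}=\fid+\tfrac12\rho^2\|v_N\|_1+\oP(\eps_N).
\]
In particular, no one-particle state is macroscopically occupied.
\end{theorem}

\begin{proof}
Here $\rho_0=0$, so \eqref{eq:main1} gives $\Delta_N=\oP(\eps N)$ and $Y=\oP(N)$. By \eqref{eq:main2}, $\sum_{j\in J}m_j=\oP(N)$. The choice $m_j=n_j$ proves the first claim. The choice $m_j=n_j^*$ proves the second, because $b_j\le(4\beta\eps)^{-1}=o(N)$ for $j\notin J$.
\end{proof}

\begin{theorem}[Condensed phase]\label{thm:condensed}
Let $\rho>\rho_c$ and $v_N(0)\to0$, and assume (A3). For $0<\eta<1$ let $\mathcal I_N=[(1-\eta)\eps_N,(1+\eta)\eps_N]$, with $\eps_N$ given by \eqref{eq:eps}. Then
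\begin{equation}\label{eq:window}
\frac1{|\Lambda|}\sum_{e_j\in\mathcal I_N}n_j\to\rho-\rho_c,\qquad
\frac1{|\Lambda|}\sum_{e_j\notin\mathcal I_N}|n_j-b_j|\to0
\end{equation}
in probability, and
\begin{equation}\label{eq:free}
\frac{F_N}{|\Lambda|}=\fid+\tfrac12\rho^2\|v_N\|_1+(\rho-\rho_c)\,\eps_N+\oP(\eps_N).
\end{equation}
\end{theorem}

\begin{proof}
We first show that, for every $0<\eta<1$,
\begin{equation}\label{eq:empty}
\sum_{e_j\le(1-\eta)\eps}n_j=\oP(N).
\end{equation}
Let $E=(1-\eta)\eps$, so that $I(E)=(1-\eta)^{-d/2}\ln(1/g)$. For some $c>0$ and large $N$, the exponential factor in Lemma~\ref{lem:low} is then at most $g^{1+3c}$. With $\delta=g^c$ that lemma gives $\E M\le CNg^{1+2c}$, and so $M\le Ng^{1+c}$ with high probability. On this event either $M=0$, or $g>1/N$ and therefore $g=v_N(0)$. In the second case \eqref{eq:NA} yields $\langle N_A\rangle\le CNg^{c/2}$ with high probability. The sum in \eqref{eq:empty} is at most $2\langle N_A\rangle+2\delta N$, which proves \eqref{eq:empty}.

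The sum $\sum_j(\eps-e_j)_+n_j$ is at most $\eta\eps N$ plus $\eps$ times the sum in \eqref{eq:empty}. As $\eta$ is arbitrary,
\begin{equation}\label{eq:negative}
\sum_j(\eps-e_j)_+n_j=\oP(\eps N).
\end{equation}
Now use Proposition~\ref{prop:main} with $m_j=n_j$. By \eqref{eq:main2} we have $\rho_0|\Lambda|\le\sum_{j\in J}n_j+Y+\oP(N)$. Inserting this into \eqref{eq:main1} gives
\[
\sum_{j\in J}(e_j-\eps)n_j+\eps Y\le\oP(\eps N).
\]
Together with \eqref{eq:negative}, this shows that
\[
\sum_{j\in J}|e_j-\eps|\,n_j=\oP(\eps N),\qquad Y=\oP(N).
\]
By \eqref{eq:main2}, $\sum_{j\in J}n_j=\rho_0|\Lambda|+\oP(N)$. All but $\oP(N)$ of these particles have their energy in $\mathcal I_N$, and $\sum_{j\in J}b_j=\oP(N)$. This proves \eqref{eq:window}. It also shows that $\sum_{j\in J}e_jn_j=\rho_0\eps|\Lambda|+\oP(\eps N)$, so the two bounds in \eqref{eq:main1} agree and \eqref{eq:free} follows.
\end{proof}

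Our first main result says precisely when the transition takes place.

\begin{theorem}[Criterion for the transition]\label{thm:criterion}
Assume (A3).
\begin{enumerate}[(i)]
\item If $v_N(0)\to0$, the generalized condensate density is $(\rho-\rho_c)_+$.
\item If $\liminf_Nv_N(0)>0$, the generalized condensate density is zero for every $\rho$.
\end{enumerate}
For $\rho>\rho_c$, the gas has a positive generalized condensate density if and only if $v_N(0)\to0$.
\end{theorem}

\begin{proof}
(i) By Theorems~\ref{thm:normal} and~\ref{thm:condensed}, for fixed $0<E\le1$,
\[
\Big|\sum_{e_j\le E}n_j-\rho_0|\Lambda|\Big|\le\sum_{e_j\le E}b_j+\oP(N).
\]
By \eqref{eq:id3}, the sum on the right has expectation at most $CEN$.

(ii) Let $0<\zeta<1$ and apply Lemma~\ref{lem:low} with $\delta=\zeta/4$. By \eqref{eq:NA}, with high probability,
\[
\sum_{e_j\le E}n_j\le C(MN)^{1/2}+\zeta N/2 .
\]
For small $E$, Markov's inequality therefore gives
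\[
\limsup_{N\to\infty}\PP\Big(\sum_{e_j\le E}n_j>\zeta N\Big)\le C\zeta^{-3}\e^{-I(E)/2},
\]
and the right-hand side vanishes as $E\to0$.

If $v_N(0)$ does not tend to zero, the proof of (ii) applies along a subsequence. This gives the last statement.
\end{proof}

Since no rate is required in these theorems, they also give the free energy for a weak potential that is kept fixed in the thermodynamic limit.

\begin{cor}\label{cor:fixed}
Let $w$ be as in Remark~\ref{rem:example}, let $v_N=aw$ with $a>0$ independent of $N$, and put $\eps(a)=\lambda_d(\nu\omega_d/\ln(1/a))^{2/d}$. For every $\zeta>0$,
\[
\lim_{a\downarrow0}\ \limsup_{N\to\infty}\ \PP\Big(\Big|\frac{F_N}{|\Lambda|}-\fid-(\rho-\rho_c)_+\,\eps(a)\Big|>\zeta\eps(a)\Big)=0 .
\]
\end{cor}

\begin{proof}
Otherwise there are $a_k\to0$ and increasing integers $N_k\ge(a_kw(0))^{-1}$ along which the probability stays away from zero. Let $v_N=a_kw$ for $N_k\le N<N_{k+1}$. This sequence satisfies (A1)--(A3) and $v_N(0)\to0$. Moreover $\eps_{N_k}/\eps(a_k)\to1$ and $a_k=o(\eps(a_k))$. This contradicts Theorem~\ref{thm:normal} or Theorem~\ref{thm:condensed}.
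\end{proof}

Our second main result concerns the type of the condensate. The conditions on $v_N$ are those under which \cite{BKP} treats the ground state, and (A3) is not needed. For $\rho\le\rho_c$, these interactions are covered by Theorem~\ref{thm:normal}.

\begin{theorem}[Type-I BEC]\label{thm:typeI}
Let $\rho>\rho_c$ and $v_N(0)=o(\theta_N)$.
\begin{enumerate}[(i)]
\item For every $\alpha>0$ there is a $\kappa>0$ such that, if $\|v_N\|_1\le\kappa N^{-1}(\ln N)^{-2/d}$ for large $N$, then for every $\zeta>0$
\[
\liminf_{N\to\infty}\PP\Big(\Big|\frac{\langle u_N,\gamma u_N\rangle}N-\frac{\rho-\rho_c}\rho\Big|+\Big|\frac{n_1^*}N-\frac{\rho-\rho_c}\rho\Big|+\frac{n_2^*}N<\zeta\Big)\ge1-\alpha .
\]
\item If $\|v_N\|_1=o(N^{-1}(\ln N)^{-2/d})$, then $n_1/N$ and $n_1^*/N$ converge to $1-\rho_c/\rho$, and $n_2^*/N$ converges to $0$, in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
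(i) By \eqref{eq:gap} there is a $\sigma>0$ such that the event $G_N=\{e_2-e_1\ge\sigma\theta_N\}$ satisfies $\liminf_N\PP(G_N)\ge1-\alpha$. Choose $\kappa=\min\{1,\sigma/(2C_1)\}$. All estimates below are made on $G_N$, up to events of vanishing probability. By Proposition~\ref{prop:hartree} and \eqref{eq:e1},
\begin{equation}\label{eq:tgap}
\tilde e_2-\tilde e_1\ge\tfrac12\sigma\theta_N,\qquad c\le(\ln N)^{2/d}\tilde e_1\le C,\qquad D(\xi_N)\le C\theta_NN .
\end{equation}
Put $\delta=(\ln N)^{-3}$, so that $\delta\ln(1/\delta)=o(\theta_N)$. Let $\tilde J=\{j:\tilde e_j\le2\tilde e_1\}$ and $y_j=\beta(\tilde e_j-\tilde e_1)$. For $j\notin\tilde J$ we have $y_j>\beta\tilde e_1$ and $y_j\ge\beta e_j/2$.

\emph{The thermal cloud.} We define
\[
\gamma_0=\one(\tilde h>2\tilde e_1)\,b\big(\beta(\tilde h-\tilde e_1)\big).
\]
Then $\|\gamma_0\|\le(\beta\tilde e_1)^{-1}$ and $\gamma_0\le b(\beta\tilde h/2)$. Since $\e^{-t\tilde h}(x,x)\le\e^{-t\tilde e_1/2}(2\pi t)^{-d/2}$, the density of $\gamma_0$ obeys $\varrho_0\le C/\tilde e_1$.

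By Proposition~\ref{prop:hartree}, $|y_j-\beta e_j|\le\beta\tilde e_1$ for large $N$. The mean value theorem gives
\[
\Big|\Tr\gamma_0-\sum_jb(\beta e_j)\Big|\le\beta\tilde e_1\sum_j\Phi''(\beta e_j/2)+\sum_{e_j\le2\tilde e_1}b(\beta e_j).
\]
By Lemma~\ref{lem:ideal} and \eqref{eq:tgap} we conclude that
\begin{equation}\label{eq:cloud}
\Tr\gamma_0=\rho_c|\Lambda|+\oP(N).
\end{equation}

\emph{Upper bound.} Let $N_1=(1+2\delta)N-\Tr\gamma_0=N_0+\oP(N)$. We apply Proposition~\ref{prop:trial} with $\gamma_0$ and $\varphi=\sqrt{N_1}\,u_N$. Its error term is $o(\theta_NN)$ because $\|v_N\|_1\le1/N$. For $\varrho=\varrho_0+\varphi^2$ we write
\[
D(\varrho)=\int(v_N*\xi_N)\varrho-D(\xi_N)+D(\varrho-\xi_N).
\]
The first term on the right turns $h$ into $\tilde h$ in the energy of the trial state. The last term satisfies
\[
D(\varrho-\xi_N)\le\|v_N\|_1\|\varrho_0\|_\infty\Tr\gamma_0+2\Big(\frac{N_1-N_0}{N_0}\Big)^2D(\xi_N)=\oP(\theta_NN).
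\]
Using $\tilde hu_N=\tilde e_1u_N$ and Lemma~\ref{lem:basic}(iii), we obtain
\begin{equation}\label{eq:Iup}
F_N\le\tilde e_1N-\beta^{-1}\sum_{j\notin\tilde J}\Phi(y_j)-D(\xi_N)+\oP(\theta_NN).
\end{equation}

\emph{Lower bound.} Let $m_j$ be either of the two sequences in Lemma~\ref{lem:basic}(ii) for $W=v_N*\xi_N$. By Lemma~\ref{lem:basic}(i) with $\xi=\xi_N$,
\begin{equation}\label{eq:Ilow}
F_N\ge\tilde e_1N+\beta^{-1}\sum_j\big(y_jm_j-s(m_j)\big)-D(\xi_N)-\tfrac12Nv_N(0).
\end{equation}
By \eqref{eq:id3} and \eqref{eq:tgap} we have $|\tilde J|=\OP(N(\ln N)^{-a})$ for every $a>0$. Hence \eqref{eq:slin} gives $\sum_{j\in\tilde J}s(m_j)=\oP(\theta_NN)$. Comparing \eqref{eq:Iup} with \eqref{eq:Ilow}, and using $v_N(0)=o(\theta_N)$, we find
\begin{equation}\label{eq:Ikey}
\sum_{j\in\tilde J}y_jm_j+\sum_{j\notin\tilde J}B_{y_j}(m_j)=\oP(\theta_NN).
\end{equation}

\emph{Conclusion.} All terms on the left of \eqref{eq:Ikey} are nonnegative. The gap in \eqref{eq:tgap} shows that
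\[
\sum_{j\in\tilde J,\,j\ge2}m_j=\oP(N).
\]
For the remaining modes we use \eqref{eq:coerc} with $\tau=\beta\tilde e_1/2$ and get
\[
\sum_{j\notin\tilde J}|m_j-b(y_j)|\le\frac{\oP(\theta_NN)}{\tilde e_1}+C\tilde e_1\sum_j\Phi''(\beta e_j/4)=\oP(N).
\]
Since $\sum_jm_j=N$, these two estimates and \eqref{eq:cloud} give $m_1=N_0+\oP(N)$. They also give $m_2=\oP(N)$, because $b(y_j)\le(\beta\tilde e_1)^{-1}$ for $j\notin\tilde J$. The first choice of $(m_j)$ yields the statement about $\langle u_N,\gamma u_N\rangle$, and the second yields the statements about $n_1^*$ and $n_2^*$.

(ii) Part (i) now applies for every $\alpha>0$, which proves the claims about $n_1^*$ and $n_2^*$. By Proposition~\ref{prop:hartree}, with $\kappa$ arbitrarily small,
\[
(e_2-e_1)\big(1-\langle u_N,\phi_1\rangle^2\big)\le\langle u_N,(h-e_1)u_N\rangle\le\tilde e_1-e_1=\oP(\theta_N).
\]
By \eqref{eq:gap}, $\langle u_N,\phi_1\rangle^2\to1$ in probability. As $\|\gamma\|\le N$, it follows that $n_1=\langle u_N,\gamma u_N\rangle+\oP(N)$.
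\end{proof}

If the obstacles are dense, stronger interactions change the type of the condensate but not its density. The absence of macroscopic occupation in this regime is closely related to \cite{KP}. The new point is that it coexists with generalized condensation at positive temperature.

\begin{cor}[Type-III BEC]\label{cor:typeIII}
There is a $\nu_0=\nu_0(d,r)$ such that the following holds for $\nu\ge\nu_0$. Let $\rho>\rho_c$, assume (A3), and suppose that $v_N(0)\to0$ and $Nv_N(0)/\ln N\to\infty$. Then the generalized condensate density is $\rho-\rho_c$, while $n_1^*=\oP(N)$.
\end{cor}

\begin{proof}
The first claim is Theorem~\ref{thm:criterion}(i). For the second, partition $\R^d$ into cubes of side length $r/\sqrt d$. A cube that contains a Poisson point is covered by an obstacle. Every component of $\Lambda^\omega$ thus lies in a cluster of empty cubes, where cubes that touch count as neighbors. If $\nu$ is large, cubes are empty with small probability. Counting connected sets of cubes then shows that, with high probability, every cluster meeting $\Lambda$ has at most $C\ln N$ cubes. Each component is therefore covered by at most $C\ln N$ cells.

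The Hamiltonian commutes with the number of particles in each component, so $\gamma$ is block diagonal with respect to the components. Its norm is at most the largest trace of a block, and \eqref{eq:NA} gives
\[
n_1^*\le C\big(N\ln N/v_N(0)\big)^{1/2}=o(N).\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:condensed} shows how the condensate leaves the bottom of the spectrum. If $v_N(0)=N^{-a}$ with $0<a<1$, then $\eps_N/e_1\to a^{-2/d}$ by \eqref{eq:e1}. The condensate then lies above $e_1$ by a fixed factor, and the lowest eigenfunction is not macroscopically occupied. For a fixed potential $aw$, Corollary~\ref{cor:fixed} shows that the free energy density at $\rho>\rho_c$ increases by an amount of order $(\ln(1/a))^{-2/d}$. This is much larger than the mean-field term, which is linear in $a$.
\end{remark}

\begin{remark}
Some questions are not settled here. We do not determine the type of the condensate in the logarithmic window between Theorem~\ref{thm:typeI} and Corollary~\ref{cor:typeIII}, nor for the interactions of that corollary when $\nu<\nu_0$. Moreover, Theorem~\ref{thm:criterion}(ii) concerns the Kac--Luttinger condensate at the bottom of the spectrum of $h$. It does not exclude that a fixed interaction produces a delocalized condensate at higher energies when the vacancy set percolates.
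\end{remark}

\end{document}
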